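# Censored sums with regularly varying tails: exact asymptotics for all thresholds and an unbounded number of big jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_n$ be a sum of $n$ i.i.d. centred random variables with a regularly varying right tail of index $-\alpha<-2$, each censored at level $M$. Exact asymptotics of $P(Y_n>x)$ were known for $M\gg\sqrt{n\ln n}$ and $x=O(M)$. Under mild regularity conditions we obtain them for every $M\to\infty$ and all $0\le x\le(1-\varepsilon_0)nM$. Two new transitions appear. Put $\ell=-\ln(nP(\xi>M))$ and let $M\gg\sqrt{n\ln n}$. The fewest-big-jumps principle first fails at $x/M\sim\ell^2/(4\alpha)$. Cramér's saddle-point formula holds for $x/M\gg\ell^3$, and for $x/M\asymp\ell^3$ it must be multiplied by a theta function.

## 1. Introduction and results

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with law $F$. We assume throughout that $E\xi=0$, $E\xi^2=1$, and that $V(y)=P(\xi>y)$ is regularly varying with index $-\alpha$, where $\alpha>2$. Put
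$$S_n=\sum_{i\le n}\xi_i,\qquad X=\xi\wedge M,\qquad Y_n=\sum_{i\le n}(\xi_i\wedge M),\qquad \Pi=nV(M).$$
Let $Z$ be standard normal, with density $\phi$, distribution function $\Phi$ and tail $\bar\Phi$. Let $\mu_\infty$ be the measure on $[0,1)$ with a unit atom at $0$ and density $\alpha(1-u)^{-\alpha-1}$ on $(0,1)$.

### 1.1. Previous results

For uncensored sums, Rozovskii [8, Corollary 7] proved that if
$$E(\xi^2;|\xi|>y)=o(1/\ln y),\qquad y\to\infty,\tag{1}$$
then, uniformly in $z\in\mathbb R$,
$$P(S_n>z)\sim H_n(z):=\bar\Phi(z/\sqrt n)+nV(z)\mathbf 1_{z>\sqrt n}.\tag{2}$$

For censored sums, the most complete result is due to Chong and Borovkov [6]. For $M\gg\sqrt{n\ln n}$ and fixed $k$ they show:

- $P(Y_n>x)\sim \frac{\Pi^k}{k!}H_n(x-kM)$ if $x=(k+o(1))M$ and (1) holds;
- $P(Y_n>x)\sim \frac{\Pi^k}{k!}\mu_\infty^{*k}[0,k-x/M)$ if $x/M$ is well inside $(k-1,k)$.

They remark that $k$ may grow at an unspecified slow rate.

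Earlier, Chakrabarty [5] treated fixed $x/M$ in a multivariate model. For $\Pi\to\infty$ he obtained logarithmic asymptotics, and he left the regime $\Pi\asymp1$ open. Kerriou and Mörters [7] proved, for a cut-off at $n$ and fixed non-integer $x/M$, that the deviation is produced by the smallest possible number of big jumps. Berger, Birkner and Yuan [2, §4.4] state the expectation that $\lceil x/M\rceil$ big jumps occur in models with a cut-off, and ask about the transition between Gaussian and multiple-jump behaviour.

We remove both restrictions, $x=O(M)$ and $M\gg\sqrt{n\ln n}$.

### 1.2. Notation and conditions

Fix $\varepsilon_0>0$. Throughout, $n\to\infty$, and $M=M_n\to\infty$ and $x=x_n\in[0,(1-\varepsilon_0)nM]$ are arbitrary sequences. All statements are therefore uniform in the ranges described. Write
$$\kappa=x/M,\quad m=\lfloor\kappa\rfloor,\quad r=x-mM,\quad \ell=\ln(1/\Pi),\quad q_j=\binom njV(M)^j,\quad \sigma_j=\frac{\sqrt{n-j}}M .$$
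If $n=O(M^2)$, then $\ell\asymp\ln M$. Some results use the following conditions.

**(L)** $\;V((1-u)y)/V(y)-1\sim\alpha u$ whenever $y\to\infty$, $u\to0$ and $u\ge(\ln y)^{-5}$.

This holds in each of the following cases:

- $F$ has a density $f$ with $yf(y)\sim\alpha V(y)$;
- $\xi$ is integer-valued with $kP(\xi=k)\sim\alpha V(k)$;
- $V(y)=cy^{-\alpha}(1+O(y^{-b}))$ for some $b>0$.

**(R)** Condition (1) holds, and $nM^{-2}(\ln M)^2E(\xi^2;|\xi|>\sqrt M)\to0$.

For $M\ge c\sqrt{n\ln n}$, in particular in the setting of [6], this is just (1). It holds for all $M\ge\sqrt n$ if $E\xi^2\ln^2(1+|\xi|)<\infty$.

Fix $0<\delta\le(\alpha-2)/(100\alpha)$. Call $\xi_i$ *big* if $\xi_i>\delta M$, and let $K$ be the number of big jumps among $\xi_1,\dots,\xi_n$. The shortfall of a big jump from $M$ is described by
$$\mu(du)=\frac{P(1-X/M\in du,\ \xi>\delta M)}{V(M)},\qquad \psi(s)=\int e^{-su}\mu(du).$$
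Finally, put $h(y)=e^{-y}\mathbf 1_{y>0}$ and $\Psi(b)=Eh(bZ)=e^{b^2/2}\bar\Phi(b)$ for $b>0$.

### 1.3. New results

For $0<\rho<1$ let $w_m(\rho)=\rho^\alpha\mu_\infty^{*(m+1)}[0,1-\rho)/(m+1)$.

**Theorem 1 (bounded $x/M$).** *Assume (R), $M/\sqrt n\to\infty$ and $\kappa=O(1)$. Then*
$$P(Y_n>x)\sim\sum_{j=0}^m q_j\bar\Phi\Big(\frac{x-jM}{\sqrt{n-j}}\Big)+\mathbf 1_{r>\sqrt n}\;q_m\,nV(r)\,w_m\Big(\frac rM\Big)\Phi\Big(\frac{M-r}{\sqrt n}\Big).$$

For $M\gg\sqrt{n\ln n}$ the terms $j<m$ are negligible and we recover the formulas of [6]. For smaller $M$ these terms can dominate.

Next, let $I_0(z)=\sum_{i\ge0}(z/2)^{2i}/i!^2$ be the modified Bessel function, and put $\iota(z)=e^{-z}I_0(z)$. The function $\iota$ decreases from $\iota(0)=1$, and $\iota(z)\sim(2\pi z)^{-1/2}$ as $z\to\infty$. For $v>0$ define
$$g_j(v)=\inf_{s\ge0}\{j\ln\psi(s)+sv\},\qquad \mathcal B_j(v)=e^{g_j(v)}\,\iota\big(2\sqrt{\alpha jv}\big),$$
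and set $\mathcal B_j(v)=0$ for $v\le0$.

**Theorem 2 (Bessel zone).** *Assume (R), (L), $M/\sqrt n\to\infty$, $\kappa\to\infty$ and $\kappa\le\ln^4M$. Then*
$$P(Y_n>x)\sim\sum_{j=0}^n q_j\,E\mathcal B_j(j-\kappa+\sigma_jZ)+\mathcal E,\qquad \mathcal E=\mathbf 1_{\sqrt n<r<M/\kappa^2}\;q_m(n-m)V(r).$$

For the remaining range, let $\varphi(\lambda)=Ee^{\lambda X}$ and let $\lambda>0$ be the unique solution of $n(\ln\varphi)'(\lambda)=x$. Put
$$t=\lambda M,\qquad p=\frac{E(e^{\lambda X};\xi>\delta M)}{\varphi(\lambda)},\qquad \tau^2=\frac{n(1-p)}{M^2}+\frac{2\alpha np}{(1+t)^3}.$$
The classical saddle-point approximation of Cramér and Bahadur–Rao [1] is
$$\mathcal C=\varphi(\lambda)^ne^{-\lambda x}\,\Psi\Big(\lambda\sqrt{n(\ln\varphi)''(\lambda)}\Big).$$

**Theorem 3 (theta and Cramér zones).** *Assume (L), and put $Q=n/M^2+\kappa/\ln^3M$.*

*(a) Let $\liminf Q>0$, and let $\tilde K$ be Binomial$(n,p)$ and independent of $Z$. Then*
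$$P(Y_n>x)\sim\varphi(\lambda)^ne^{-\lambda x}\,Eh\big(t(\tilde K-np+\tau Z)\big).$$

*(b) If $Q\to\infty$, then $P(Y_n>x)\sim\mathcal C$. When $M=o(\sqrt n)$, this holds without (L).*

*(c) Suppose $n/M^2\to a$ and $\kappa/\ell^3\to\gamma$ with $0<a+\gamma<\infty$, and $\kappa/\ell\to\infty$. Then $np\sim\kappa$ and*
$$P(Y_n>x)\sim\mathcal C\cdot\Big(1+2\sum_{k\ge1}e^{-2\pi^2(a+2\alpha\gamma)k^2}\cos(2\pi k\,np)\Big).$$

Since $np$ is continuous in $x$, the ratio $P(Y_n>x)/\mathcal C$ does oscillate in case (c). Part (b) covers the regimes $\Pi\to\infty$ and $\Pi\asymp1$ under regular variation alone.

Every sequence $(M_n,x_n)$ has a subsequence in the range of Theorem 1, 2 or 3(a). So **under (L) and $E\xi^2\ln^2(1+|\xi|)<\infty$, these theorems give the exact asymptotics for every $M\to\infty$ and all $0\le x\le(1-\varepsilon_0)nM$.** The largest possible value of $Y_n$ is $nM$; we do not treat the edge $x/(nM)\to1$.

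**Theorem 4 (exact range of the fewest-big-jumps principle).** *Assume (1), (L), $M\gg\sqrt{n\ln n}$, $\kappa\to\infty$ and $\kappa/\ell^2\to\gamma\in[0,\infty)$.*

*(a) If $\gamma<1/(4\alpha)$, then $P(K\le m+1\mid Y_n>x)\to1$.*

*(b) Suppose $m+1-\kappa\to\theta\in(0,1)$. Then, with conditional probability tending to one, $K-m-1$ is a maximiser over $i\in\{0,1,\dots\}$ of*
$$\Lambda(i)=2\sqrt{\alpha\gamma(\theta+i)}-i .$$
*In particular, if $\gamma>1/(4\alpha)$ and $\theta$ is small enough, then $P(K\ge m+2\mid Y_n>x)\to1$.*

*(c) Suppose $\gamma<1/(4\alpha)$, and that $V(y)=cy^{-\alpha}(1+O(y^{-b}))$ and $M\ge n^{1/2+b}$ for some $b>0$. If $x=(k-\theta)M$ with $k$ an integer and $\theta\in(0,1)$ fixed, then*
$$P(Y_n>x)\sim\binom nkV(M)^k\,e^{(1+\alpha/2)\theta}\,I_0\big(2\sqrt{\alpha k\theta}\big).$$

The proofs use the usual decomposition by the number of big jumps, as in [5, 6, 7], and Cramér's change of measure. The main new ingredient is the analysis of the total shortfall of many big jumps. The only outside results used are (2), classical limit theorems, and standard facts on regular variation [3].

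## 2. Preliminaries

The letters $c,C$ denote positive constants independent of $n$. Inequalities are asserted for large $n$, and we pass to subsequences freely.

For $0<u\le1-\delta$ we have $\mu[0,u)=V((1-u)M)/V(M)$. Thus $\mu\{0\}\ge1$, the total mass of $\mu$ is at most a constant $C_0\ge2$, and $\mu$ converges weakly to the restriction of $\mu_\infty$ to $[0,1-\delta]$. Put
$$B_j(v)=\mu^{*j}[0,v).$$
This is zero for $v\le0$, lies in $[1,C_0^j]$ for $v>0$, and is nondecreasing in both $j$ and $v$.

We repeatedly use the following identity, in which $\zeta'$ is an independent copy of $\zeta$:
$$1-|Ee^{i\omega\zeta}|^2=E[1-\cos\omega(\zeta-\zeta')].\tag{3}$$

The first lemma is a standard smoothing argument (cf. [4, Ch. 10]).

**Lemma 1.** *Let $W,W'$ be random variables and $b>0$, all depending on $n$.*

*(a) Suppose $W'$ has a density bounded by $C/b$, and $\int_{-A}^A|Ee^{i\omega W}-Ee^{i\omega W'}|\,d\omega=o(1/b)$ for each $A$. Then $Eh(W)=Eh(W')+o(1/b)$.*

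*(b) Suppose $W/b\Rightarrow Z$, and for each $A$ we have $|Ee^{i\omega W}|\le e^{-c_Ab^2\omega^2}$ on $[-A,A]$ with $c_A>0$. Then $Eh(W)\sim\Psi(b)$.*

*Proof.* (a) Choose Schwartz functions $g_-\le h\le g_+$ with $\int(g_+-g_-)<\varepsilon$. The function
$$k(y)=\frac{\sin^2y}{y^2}+\frac{\sin^2(y+1)}{(y+1)^2}$$
is integrable, is at least $c/(1+y^2)$, and has compactly supported Fourier transform. By density, there are Schwartz functions $\tilde g_\pm$ with compactly supported Fourier transforms and $|\tilde g_\pm-g_\pm|\le\varepsilon k$.

The functions $h_\pm=\tilde g_\pm\pm\varepsilon k$ satisfy $h_-\le h\le h_+$ and $E(h_+-h_-)(W')\le C\varepsilon/b$. Fourier inversion gives $Eh_\pm(W)-Eh_\pm(W')=o(1/b)$. Let $\varepsilon\to0$.

(b) If $b$ is bounded, then $\Psi(b)\ge c$. The claim follows because the distribution function of $W/b$ converges uniformly and $h$ has bounded variation. If $b\to\infty$, then $\Psi(b)\sim1/(b\sqrt{2\pi})$, and (a) applies with $W'=bZ$ by dominated convergence. ∎

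### 2.1. Small jumps

In this subsection $\lambda\ge0$ is a free parameter. Put
$$\varphi_0(\lambda)=E(e^{\lambda\xi};\xi\le\delta M),\qquad F_\lambda(dy)=e^{\lambda y}\mathbf 1_{y\le\delta M}F(dy)/\varphi_0(\lambda).$$
Call a sequence of laws $F^{(n)}$ *close to $F$* if $\int(1+y^2)|F^{(n)}-F|(dy)\to0$.

**Lemma 2.** *(a) If $\lambda\delta M\le\frac23(\alpha-2)\ln M$, then $\varphi_0(\lambda)\to1$ and $F_\lambda$ is close to $F$.*

*(b) Let $F^{(n)}$ be close to $F$. Then its characteristic function has modulus at most $1-c\omega^2$ for $|\omega|\le c$. If $S$ is a sum of $N\to\infty$ independent variables with law $F^{(n)}$, and $0<\lambda\to0$, then $Eh(\lambda(S-ES))\sim\Psi(\lambda\sqrt N)$.*

*Proof.* (a) On $y\le M/\ln M$ the factor $e^{\lambda y}$ is bounded and tends to $1$ pointwise, so dominated convergence applies. On the remaining range,
$$\int_{(M/\ln M,\ \delta M]}(1+y^2)e^{\lambda y}F(dy)\le M^{2+\frac23(\alpha-2)}V(M/\ln M)\to0 .$$

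(b) Restrict (3) to $|\zeta-\zeta'|\le A$, with $A$ large and fixed, to get the first claim. The squares are uniformly integrable and the variance tends to $1$, so $(S-ES)/\sqrt N\Rightarrow Z$ by Lindeberg's theorem. Apply Lemma 1(b). ∎

Let $T_N(z)=P(S_N>z,\ \max_{i\le N}\xi_i\le\delta M)$.

**Lemma 3.** *Assume (R) and $M/\sqrt n\to\infty$. Uniformly in $\varepsilon_0n/2\le N\le n$ and in $z$,*
$$T_N(z)=(1+o(1))\big[\bar\Phi(z/\sqrt N)+NV(z)\mathbf 1_{z>\sqrt n}\big]+O(\Pi),\qquad z\in\mathbb R,\tag{4}$$
$$T_N(z)=(1+o(1))\bar\Phi(z/\sqrt N)+O\big(\Pi^{z/(8\delta M)}\big),\qquad z\ge0.\tag{5}$$

*Proof.* We have $0\le P(S_N>z)-T_N(z)\le nV(\delta M)=O(\Pi)$. So (4) follows from (2) and $NV(\sqrt N)\to0$.

For (5), put $\lambda_*=\ell/(4\delta M)$ and $a=1/(2\lambda_*)$. For $y\le1$ we have $|e^y-1-y-y^2/2|\le y^2\min(1,|y|)$. Karamata's theorem gives $E(\xi^2;\xi>a)=O(a^2V(a))$. Splitting at $\xi=a$, we get for $0\le\lambda\le2\lambda_*$
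$$|\varphi_0(\lambda)-1-\lambda^2/2|\le\lambda^3\sqrt M+\lambda^2E(\xi^2;|\xi|>\sqrt M)+(C+\Pi^{-1/2})V(a).$$
Potter's bound gives $nV(a)=\Pi^{1+o(1)}$. With (R), the right side is therefore $o(1/n)$. Since also $n\lambda_*^4\to0$,
$$N\ln\varphi_0(\lambda)=N\lambda^2/2+o(1)\quad\text{uniformly on }[0,2\lambda_*].\tag{6}$$

If $z\ge N\lambda_*$, Chernoff's bound at $\lambda_*$ shows that both $T_N(z)$ and $\bar\Phi(z/\sqrt N)$ are at most $2e^{-\lambda_*z/2}=2\Pi^{z/(8\delta M)}$. If $z=O(\sqrt N)$, then (5) follows from (4).

It remains to treat $\sqrt N\ll z\le N\lambda_*$. By (6), the convex function $N\ln\varphi_0(\lambda)-\lambda z$ has its minimum at some $\lambda=z/N+o(N^{-1/2})$, with value $-z^2/(2N)+o(1)$. In this case $n\ge M^{2-o(1)}$, so
$$\lambda\delta M\le\ell/2\le(\alpha/2-1+o(1))\ln M .$$
Changing the measure to $F_\lambda$ and using Lemma 2 gives $T_N(z)\sim e^{-z^2/(2N)}\Psi(\lambda\sqrt N)\sim\bar\Phi(z/\sqrt N)$. ∎

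### 2.2. Shortfalls of big jumps

Let $U_s$ have law $e^{-su}\mu(du)/\psi(s)$.

**Lemma 4.** *Assume (L). For all $u,s>0$,*
$$\mu[0,u)\le1+C(u+\ln^{-5}M),\qquad\psi(s)\le1+C(s^{-1}+\ln^{-5}M).\tag{7}$$
*If $s\to\infty$ and $s=O(\ln^4M)$, then*
$$\psi(s)=1+\frac{\alpha+o(1)}s,\qquad EU_s^k\sim\frac{\alpha\,k!}{s^{k+1}}\quad(k=1,2,3),\tag{8}$$
$$s\big(Ee^{i\omega sU_s}-1\big)\to\alpha\int_0^\infty(e^{i\omega y}-1)e^{-y}dy\quad\text{for fixed }\omega,\tag{9}$$
$$|Ee^{i\omega U_s}|\le1-c_A\,\omega^2s^{-3}\quad\text{for }|\omega|\le As .\tag{10}$$

*Proof.* The first bound in (7) follows from (L) for $\ln^{-5}M\le u\le u_0$, with $u_0$ a small constant. For smaller $u$ use monotonicity, and for larger $u$ use the bound $C_0$. The second bound follows from $\psi(s)=\int_0^\infty se^{-su}\mu[0,u)\,du$.

Let $\nu$ be $\mu$ minus the unit atom at $0$. By (L), $s\nu[0,y/s)\to\alpha y$ for each $y>0$. By (7), $s\nu[0,y/s)\le C(1+y)$. Hence, for every continuous $g$ of polynomial growth,
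$$s\int g(su)e^{-su}\nu(du)\to\alpha\int_0^\infty g(y)e^{-y}dy .$$
This gives (8), (9), and $E(U_s^2;\,sU_s\le1/A)\ge c_As^{-3}$. For (10), restrict (3) to the event $\{U_s'=0,\ sU_s\le1/A\}$ and note that $P(U_s'=0)\to1$. ∎

**Lemma 5 (Bessel approximation).** *Assume (L). Let $1\le j=O(\ln^4M)$, $v>0$ and $v/j\to0$. Then*
$$B_j(v)\sim\mathcal B_j(v),\qquad \ln B_j(v)=(2+o(1))\sqrt{\alpha jv}+O(1).$$
*If also $jv\ge c$, the infimum defining $g_j(v)$ is attained at a point $s\sim\sqrt{\alpha j/v}$.*

*Proof.* First let $jv\to0$. By (7), $1\le B_j(v)\le\mu[0,v)^j\to1$. Taking $s=Aj$ gives $0\le g_j(v)\le C/A+o(1)$ for every $A$. So $\mathcal B_j(v)\to1$ as well.

Now let $jv\ge c$. Then $s_0=\sqrt{\alpha j/v}$ tends to infinity and is $O(j)$. The convex function $j\ln\psi(s)+sv$ has derivative $v-jEU_s$. By (8), at $s=ys_0$ with $y>0$ fixed, this derivative is $v(1-y^{-2}+o(1))$. So the minimum is attained at some $s\sim s_0$, where $jEU_s=v$, and $g_j(v)\sim2\sqrt{\alpha jv}$.

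Put $a=sv$, so that $a\sim\sqrt{\alpha jv}\sim\alpha j/s$. Let $D$ be a sum of $j$ independent copies of $U_s$. The change of measure gives
$$B_j(v)=e^{g_j(v)}Eh(a-sD).$$

If $a\to a_0\in(0,\infty)$, then by (9), $sD$ converges in law to a sum of a Poisson$(a_0)$ number of standard exponential variables. This limit has no atom at $a_0$. Hence
$$Eh(a-sD)\to e^{-2a_0}\sum_{i\ge0}\frac{a_0^i}{i!}\cdot\frac{a_0^i}{i!}=\iota(2a_0).$$

If $a\to\infty$, then $a-sD$ is centred with variance $\sim2a$, and the third absolute moments of its summands add up to $O(a)$. Lyapunov's theorem, (10) and Lemma 1(b) give $Eh(a-sD)\sim(4\pi a)^{-1/2}\sim\iota(2a)$.

In both cases $B_j(v)\sim\mathcal B_j(v)$, and the logarithmic estimate follows. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1. A common reduction

Assume (R), $M/\sqrt n\to\infty$ and $\kappa\le\ln^4M$. With $z_j=x-jM$ we have the exact formula
$$P_j:=P(Y_n>x,\,K=j)=q_j\int T_{n-j}(z_j+uM)\,\mu^{*j}(du).$$
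Note that $\mu^{*j}\{u:z_j+uM<yM\}=B_j(j-\kappa+y)$.

Let $J$ be the least integer with $J\ge m+1$ and $C_0^{J+1}\Pi^{J-m}\le\Pi^{1/2}$. Then
$$J\le\kappa+2+C\kappa/\ell\le(1-\varepsilon_0/2)n,$$
and $J=m+1$ if $\kappa$ is bounded. We always have $q_{j+1}\le\Pi q_j$. For $j<J$ we also have
$$q_{j+1}\ge\frac{c\,\Pi}{\kappa+1}\,q_j\ge\Pi^2q_j.\tag{11}$$
The definition of $J$ gives
$$\Pi q_JC_0^J+\sum_{j>J}q_jC_0^j\le3\Pi^{1/2}q_{m+1}.\tag{12}$$

Put $\eta=24\delta<1/4$. For $j\le J$ define
$$G_j=q_j\int\bar\Phi\Big(\frac{z_j+uM}{\sqrt{n-j}}\Big)\mu^{*j}(du)=q_jEB_j(j-\kappa+\sigma_jZ),\qquad G=\sum_{j\le J}G_j,$$
$$D_j=q_j(n-j)\int V(z_j+uM)\,\mathbf 1_{\sqrt n<z_j+uM<\eta M}\;\mu^{*j}(du).$$
Restricting to $Z\ge0$ shows that
$$G_j\ge\tfrac12q_jB_j(j-\kappa),\qquad G\ge\tfrac12q_{m+1}.\tag{13}$$
By (12), $\sum_{j>J}P_j=o(G)$.

For $j\le J$ and integers $i\ge1$,
$$\Pi^{2i}q_jB_j(j+i-\kappa)\le2G.\tag{14}$$
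Indeed, if $j+i\le J$, then by (11) the left side is at most $q_{j+i}B_{j+i}(j+i-\kappa)\le2G_{j+i}$. Otherwise it is at most $\Pi q_JC_0^J\le q_{m+1}$.

In the integral for $P_j$, put $z=z_j+uM$. Use (4) where $z<\eta M$ and (5) where $z\ge\eta M$. If $z\ge\eta M$ and $i-1\le z/M<i$, then $z/(8\delta M)\ge3i$. By (14), the error term in (5) therefore contributes at most
$$C\sum_{i\ge1}\Pi^{3i}q_jB_j(j+i-\kappa)=O(\Pi G).$$
So, uniformly in $j\le J$,
$$P_j=(1+o(1))(G_j+D_j)+O\big(\Pi q_jB_j(j-\kappa+\eta)\big)+O(\Pi G).\tag{15}$$
Since $J\Pi\to0$, the last terms sum to $o(G)$.

### 3.2. Proof of Theorem 1

We may assume that $m$ is constant and $r/M\to\rho\in[0,1]$. Here $J=m+1$. We use the elementary inequality
$$\bar\Phi(a+b)\le\bar\Phi(a)e^{-b^2/2},\qquad a,b\ge0.\tag{16}$$
For $j\le m$ it gives
$$1\le\frac{G_j}{q_j\bar\Phi(z_j/\sqrt{n-j})}\le\int e^{-u^2M^2/(2n)}\mu^{*j}(du)\to1 .$$
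This accounts for the sum in the theorem. It remains to identify the last term.

*Case $\rho>0$.* The statement does not involve $\delta$, so we may take $\eta<\rho$. For $j\le m$, both $D_j$ and $B_j(j-\kappa+\eta)$ then vanish. Also $D_{m+1}\le Cq_{m+1}nV(\sqrt n)=o(G)$. Thus (15) gives $P(Y_n>x)\sim G$.

If $\rho<1$, weak convergence of $\mu$ gives
$$G_{m+1}/q_{m+1}\to\mu_\infty^{*(m+1)}[0,1-\rho).$$
If $\rho=1$, it gives $G_{m+1}/q_{m+1}=\Phi((M-r)/\sqrt n)+o(1)$, and $w_m(1-)=1/(m+1)$. Since $q_mnV(r)\sim(m+1)\rho^{-\alpha}q_{m+1}$, in both cases $G_{m+1}$ is equivalent to the last term in the theorem.

*Case $\rho=0$.* For $j<m$, both $D_j$ and $B_j(j-\kappa+\eta)$ vanish. The remaining middle error terms in (15), as well as $G_{m+1}$ and $D_{m+1}$, are $O(\Pi q_m)$.

If $r\le\sqrt n$, then $G_m\ge cq_m$ and $D_m=o(q_m)$, so the theorem follows.

If $r>\sqrt n$, then $\Pi=o(nV(r))$. For each $\varepsilon>0$,
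$$(n-m)V(r)\le D_m/q_m\le nV(r)B_m(\varepsilon)+C_\varepsilon\Pi .$$
Hence $D_m\sim q_mnV(r)$. It remains to check that $w_m(0+)=1$. If $u_0+\dots+u_m<1$, at most one $u_i$ is at least $1/2$. Since $\mu_\infty[0,u)=(1-u)^{-\alpha}$, this gives
$$w_m(y)=O(y^\alpha)+\int_{[0,1/2)^m}\Big(\frac y{y+u_1+\dots+u_m}\Big)^\alpha\prod_{i=1}^m\mu_\infty(du_i).$$
This tends to $1$ as $y\downarrow0$, by dominated convergence. ∎

### 3.3. Proof of Theorem 2

*Step 1: $B_j$ grows quickly.* Let $\kappa-1\le j\le J$ and $0<v\le J-\kappa+1$. By Lemma 5, the minimiser $s$ for $g_j(v+\frac12)$ satisfies
$$s\ge c\min(\kappa,\ell)^{1/2}\ge c\kappa^{1/8}.$$
Using the same $s$ for $g_j(v)$ gives $g_j(v)\le g_j(v+\frac12)-s/2$. The factors $\iota$ lie in $[c/\kappa,1]$. So Lemma 5 yields
$$B_j(v)\le C\kappa e^{-c\kappa^{1/8}}B_j(v+\tfrac12).\tag{17}$$

*Step 2: intermediate jumps above $M/\kappa^2$.* Let $D_j'$ be the part of $D_j$ with $z_j+uM<M/\kappa^2$. By Potter's bound, both $D_j-D_j'$ and the middle error term in (15) are at most
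$$C\kappa^{2\alpha+1}\Pi q_jB_j(j-\kappa+\eta).$$
This vanishes unless $j>\kappa-\eta$. For $j<J$ it is $o(G_{j+1})$ uniformly, by (11), (17) and (13). For $j=J$ it is $o(G)$, by (12).

*Step 3: intermediate jumps below $M/\kappa^2$.* Suppose first that $z_j>\sqrt n$. Then $D_j'=0$ unless $j=m$ and $r<M/\kappa^2$. In that case
$$\mathcal E\le D_m'\le\mathcal E\,B_m(\kappa^{-2}),$$
and $B_m(\kappa^{-2})\le\mu[0,\kappa^{-2})^m\to1$ by (7).

Suppose next that $z_j\le\sqrt n$, and put $v=(j-\kappa)^+$. Then $P(j-\kappa+\sigma_jZ>v)\ge c$. Consequently
$$G_j\ge cq_j\max\{1,B_j(v)\},\qquad D_j'\le q_j\,nV(\sqrt n)\,B_j(v+\kappa^{-2}).$$
If $v\le1/\kappa$, then $B_j(v+\kappa^{-2})=O(1)$ by (7). If $v>1/\kappa$, the minimiser for $g_j(v)$ is $O(\kappa)$. Then $g_j(v+\kappa^{-2})\le g_j(v)+o(1)$, and Lemma 5 gives $B_j(v+\kappa^{-2})\le2B_j(v)$. In both cases $D_j'=o(G_j)$ uniformly.

Combining these estimates with (15),
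$$\sum_{j\le J}\big|P_j-G_j-\mathbf 1_{j=m}\mathcal E\big|+\sum_{j>J}P_j=o(G+\mathcal E).\tag{18}$$

*Step 4: replacing $B_j$ by $\mathcal B_j$.* We have $\mathcal B_0=B_0$ and $\mathcal B_j\le C_0^j$. By (12), the terms $j>J$ in the theorem are negligible.

Let $1\le j\le J$ and put $\zeta_j=j-\kappa+\sigma_jZ$. Given $\varepsilon'>0$, Lemma 5 provides $\varepsilon>0$ such that $|\mathcal B_j(v)/B_j(v)-1|\le\varepsilon'$ for all such $j$ and all $0<v\le\varepsilon j$.

For large $n$ we have $j-\kappa\le\varepsilon j/2$. By (16), the event $\{\zeta_j>\varepsilon j\}$ contributes to each of $EB_j(\zeta_j)$ and $E\mathcal B_j(\zeta_j)$ at most
$$C_0^j\,e^{-\varepsilon^2j^2M^2/(8n)}P(\zeta_j>0)=o(1)\,EB_j(\zeta_j),$$
uniformly in $j$. Hence $\sum_jq_jE\mathcal B_j(\zeta_j)\sim G$, and (18) completes the proof. ∎

## 4. Proof of Theorem 4

The assumptions imply (R), $\kappa\le\ln^4M$ and $n\ell/M^2\to0$. So (18) applies. We may assume $m+1-\kappa\to\theta\in[0,1]$.

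Write $j=m+1+i$. Use $B_j(v)\le\psi(s)^je^{sv}$ with $s=a\ell$, where $a>0$ is fixed. Since $s^2\sigma_j^2=o(\ell)$, relations (8) and (11) give, uniformly in $0\le j\le J$,
$$\frac1\ell\ln\frac{G_{m+1+i}}{q_{m+1}}\le\frac{\alpha\gamma}a+a(\theta+i)+\max(-i,-2i)+o(1).\tag{19}$$
For fixed $i\ge0$, optimising over $a$ gives the upper bound $\Lambda(i)+o(1)$. The matching lower bound follows from (11), (13) and Lemma 5. Thus
$$G_{m+1+i}=q_{m+1}\,e^{\ell(\Lambda(i)+o(1))}\tag{20}$$
for each fixed $i\ge0$ with $m+1+i\le J$.

If $\gamma>0$, then $J-m\to\infty$, so (20) covers every fixed $i$. If $\gamma=0$, the only maximiser of $\Lambda$ is $i=0$, which is always covered. By (19) with $a=1/2$, the sum over $i\ge i_0$ is $o(q_{m+1})$ for a large constant $i_0$.

(a) If $4\alpha\gamma<1$, then $\Lambda(i)<\Lambda(0)$ for all $i\ge1$, because $\sqrt{\theta+i}-\sqrt\theta\le i$. The claim follows from (18) and (20).

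(b) Now $\mathcal E=0$, since $r/M\to1-\theta>0$. For $i\le-1$ we have $\theta+i\le-(1-\theta)|i|$. So (19) with $a$ large shows that the terms $i<0$ sum to $o(q_{m+1})$. The first claim follows from (18) and (20). If $4\alpha\gamma>1$, then $\Lambda(1)>\Lambda(0)$ for small $\theta$, which gives the second.

(c) By the above, $P(Y_n>x)\sim G_k=q_kEB_k(\theta+\sigma_kZ)$, and here $\sigma_k\le M^{-c}$. The event $|Z|>\sigma_k^{-1/2}$ contributes at most $C_0^ke^{-1/(2\sigma_k)}=o(1)$ to the expectation. On its complement, $B_k(\theta+\sigma_kZ)\sim\mathcal B_k(\theta)$ uniformly by Lemma 5, because $g_k$ has slope $O(\sqrt k)$ near $\theta$.

For $s\sim\sqrt{\alpha k/\theta}$, the assumption on $V$ gives
$$\psi(s)=1+\frac\alpha s+\frac{\alpha(\alpha+1)}{s^2}+O(s^{-3}+M^{-b}).$$
Therefore
$$k\ln\psi(s)+s\theta=\frac{\alpha k}s+s\theta+\Big(1+\frac\alpha2\Big)\theta+o(1).$$
Hence $g_k(\theta)=2\sqrt{\alpha k\theta}+(1+\alpha/2)\theta+o(1)$, which proves (c). ∎

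## 5. Proof of Theorem 3

Let $\tilde P$ be the law under which the censored summands are i.i.d. with distribution $e^{\lambda y}P(X\in dy)/\varphi(\lambda)$. Put $W=(Y_n-x)/M$. Then $\tilde EW=0$ and
$$P(Y_n>x)=\varphi(\lambda)^ne^{-\lambda x}\,\tilde Eh(tW).\tag{21}$$
Under $\tilde P$, the variable $X$ is distributed as $M(1-U_t)$ with probability $p$. With probability $1-p$ it is distributed as a variable $\xi_\lambda$ with law $F_\lambda$. Moreover,
$$\frac p{1-p}=\frac{V(M)e^t\psi(t)}{\varphi_0(\lambda)}.\tag{22}$$
Let $\beta^2=\tilde EW^2$, so that $\mathcal C=\varphi(\lambda)^ne^{-\lambda x}\Psi(t\beta)$.

**Step 1: a priori bounds.** This step does not use (L). Consider the tilt $t_1/M$, where $t_1=\ln(A/V(M))$ and $A$ is fixed. By the choice of $\delta$, Lemma 2(a) applies to all tilts in $[0,t_1/M]$. Weak convergence of $\mu$ gives $\psi(t_1)\to1$ and $EU_{t_1}\to0$. So the mean of $X/M$ under this tilt tends to $A/(1+A)$, which exceeds $1-\varepsilon_0$ for large $A$.

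It follows that
$$t\le t_1=O(\ln M),\qquad 1-p\ge c,\qquad F_\lambda\text{ is close to }F .$$
Since $E(\xi;\xi\le\delta M)=o(1/M)$ and $|\xi(e^{\lambda\xi}-1)|\le\lambda\xi^2\max(1,e^{\lambda\xi})$, we have $E\xi_\lambda=O((1+t)/M)$. Hence
$$\kappa=np(1-EU_t)+O\big(n(1+t)/M^2\big).\tag{23}$$
This implies $\tau^2\ge cQ$.

The conditional means of $X/M$ on big and on small jumps differ by at least $\delta/2$. Decomposing the variance accordingly gives
$$\beta^2\asymp np+n/M^2\asymp np+\tau^2.\tag{24}$$

**Step 2: bounded $t$.** In this case $pM^2\to0$ by (22), so the tilted law of $X$ is close to $F$. Thus $\beta\sim\tau\sim\sqrt n/M$ and $np=o(\tau^2)$. Lemma 2(b) gives $\tilde Eh(tW)\sim\Psi(t\beta)$. Lemma 1(b) gives $Eh(t(\tilde K-np+\tau Z))\sim\Psi(t\tau)$. This proves (a) and (b) for bounded $t$.

In Steps 3–5 we assume $t\to\infty$.

**Step 3: a bound on the characteristic function.** Put
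$$f_0(\omega)=Ee^{i\omega\xi_\lambda/M},\qquad f_1(\omega)=Ee^{-i\omega U_t},\qquad \Delta=\Delta(\omega)=e^{i\omega}-1 .$$
Then $f(\omega):=\tilde Ee^{i\omega X/M}=(1-p)f_0+pe^{i\omega}f_1$.

Fix $A$ and let $|\omega|\le At$, so that $\omega/M\to0$. Lemma 2(b) and (10) give
$$1-|f|\ge(1-p)(1-|f_0|)+p(1-|f_1|)\ge c\,\omega^2\tau^2/n .$$
Next restrict (3) to the event $\{X=M,\ |X'|\le2\}$, whose tilted probability is at least $cp$. Since $|\Delta|\le|e^{i(\omega-y)}-1|+|y|$ for real $y$, we get
$$p|\Delta|^2\le C(1-|f|)+C\omega^2/M^2\le C(1-|f|).$$
Together these give
$$|\tilde Ee^{i\omega W}|\le\exp\{-c(\tau^2\omega^2+np|\Delta|^2)\},\qquad|\omega|\le At.\tag{25}$$
Recall that $\tau\ge c$. Integrating either with the second term dropped, or period by period, and using (24), we obtain for every fixed $c'>0$
$$\int_{\mathbb R}\exp\{-c'(\tau^2\omega^2+np|\Delta|^2)\}\,d\omega\le\frac C{\tau+\sqrt{np}}\le\frac C\beta.\tag{26}$$

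Condition (L) was used only through (10). If $M=o(\sqrt n)$, then (25) and (26) hold without (L), with $\sqrt n/M$ in place of $\tau$.

**Step 4: proof of (b).** Now $\tau\to\infty$ (respectively $\sqrt n/M\to\infty$), so $\beta\to\infty$. We have $X/M\le1$, the variables $\xi_\lambda^2$ are uniformly integrable, and $\beta^2\ge cn/M^2$. So Lindeberg's theorem gives $W/\beta\Rightarrow Z$.

On $[-\pi,\pi]$, the bound (25) is at most $e^{-c\beta^2\omega^2}$. By (26), its integral over $|\omega|>\pi$ is $o(1/\beta)$. Dominated convergence yields
$$\int_{|\omega|\le At}\big|\tilde Ee^{i\omega W}-e^{-\beta^2\omega^2/2}\big|\,d\omega=o(1/\beta).$$
Lemma 1(a) with $b=t\beta$ gives $\tilde Eh(tW)\sim\Psi(t\beta)$. With (21), this proves (b).

**Step 5: proof of (a).** Let $W'=\tilde K-np+\tau Z$. Then
$$Ee^{i\omega W'}=e^{-i\omega np}(1+p\Delta)^ne^{-\tau^2\omega^2/2}.$$
Since $|1+p\Delta|^2=1-p(1-p)|\Delta|^2$, this function satisfies the bound (25) on all of $\mathbb R$. By (26), the density $\varrho$ of $W'$ is $O(1/\beta)$.

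For $y\in[0,1]$ we also have
$$\varrho(y)\ge c\tau^{-1}P(|\tilde K-np|\le1+\tau)\ge c/\beta .$$
The last inequality follows from the local de Moivre–Laplace theorem if $np\to\infty$, and from Poisson approximation if $np$ is bounded. Thus $Eh(tW')\ge c/(t\beta)$. By Lemma 1(a), it suffices to prove that
$$\int_{|\omega|\le At}\big|\tilde Ee^{i\omega W}-Ee^{i\omega W'}\big|\,d\omega=o(1/\beta).\tag{27}$$

For $R\ge1$ let
$$\Omega_R=\{\omega:\ \tau|\omega|\le R,\ \sqrt{np}\,|\Delta|\le R\}.$$
By (25) and (26), the complement of $\Omega_R$ contributes at most $Ce^{-cR^2}/\beta$ to (27), with constants independent of $R$. By (26), $\Omega_R$ has measure $O(1/\beta)$ for fixed $R$. So it is enough to show that the integrand tends to zero uniformly on $\Omega_R$.

Write $X/M=I+\zeta$, where $I=\mathbf 1_{X>\delta M}$. Given $I=1$, $\zeta$ has the law of $-U_t$. Given $I=0$, it has the law of $\xi_\lambda/M$. By (8), the closeness of $F_\lambda$ to $F$, and $\tau\ge c$,
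$$\tilde E\zeta^2\sim\frac{\tau^2}n,\qquad \tilde E\zeta=o\Big(\frac\tau{\sqrt n}\Big),\qquad \tilde E\big[\zeta^2\min(1,|\zeta|/\tau)\big]=o\Big(\frac{\tau^2}n\Big).\tag{28}$$
Put $\bar\zeta=\zeta-\tilde E\zeta$. Taylor's formula and (28) give, uniformly on $\Omega_R$,
$$\tilde Ee^{i\omega\bar\zeta}=e^{-\tau^2\omega^2/(2n)}+o(1/n).$$
Since $e^{i\omega I}=1+\Delta I$,
$$\tilde Ee^{i\omega(I+\bar\zeta)}=(1+p\Delta)\,\tilde Ee^{i\omega\bar\zeta}+\Delta\,\tilde E\big[(I-p)e^{i\omega\bar\zeta}\big].$$
The last term has modulus $|\Delta|\,p(1-p)|f_1-f_0|$. On $\Omega_R$ we have $|f_1-1|\le C|\omega|/t^2$ and $|f_0-1|=o(|\omega|/M)$. So $n$ times that modulus is at most
$$R^2\,\frac{\sqrt{np}}\tau\Big(\frac C{t^2}+o\Big(\frac1M\Big)\Big).$$
This tends to zero, because $\tau\ge c\sqrt{np}\,t^{-3/2}$ and $\tau\ge c\sqrt n/M$. Hence, uniformly on $\Omega_R$,
$$\tilde Ee^{i\omega(I+\bar\zeta)}=(1+p\Delta)e^{-\tau^2\omega^2/(2n)}+o(1/n).$$
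Finally, $W$ is a sum of $n$ independent copies of $I-p+\bar\zeta$, and $|z^n-z'^n|\le n|z-z'|$ for $|z|,|z'|\le1$. This proves (27), and hence (a).

**Step 6: proof of (c).** Here $\ell\asymp\ln M$, so $\liminf Q>0$. The error term in (23) is $O(\ell)=o(\kappa)$. Since $\delta\le1-EU_t\le1$, we get $np\asymp\kappa$. Then (22) gives
$$t=\ell+\ln\kappa+O(1)\sim\ell .$$
So $EU_t\to0$ and $np\sim\kappa$. If $a>0$, then $p\to0$. Hence in all cases $\tau^2\to a+2\alpha\gamma$. By (28) and the Cauchy–Schwarz inequality, $\beta^2\sim np(1-p)\to\infty$.

The local de Moivre–Laplace theorem and Poisson summation give, uniformly in $y\in[0,1]$,
$$\beta\sqrt{2\pi}\,\varrho(y)=\sum_{j\in\mathbb Z}\frac1\tau\,\phi\Big(\frac{y+np-j}\tau\Big)+o(1)=\sum_{k\in\mathbb Z}e^{-2\pi^2\tau^2k^2}e^{2\pi ik(y+np)}+o(1).$$
These sums are bounded away from zero and equicontinuous in $y$. Also $\varrho=O(1/\beta)$ everywhere and $t\to\infty$. Therefore
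$$Eh(tW')=\int_0^\infty e^{-ty}\varrho(y)\,dy\sim\frac{\varrho(0)}t\sim\Psi(t\beta)\sum_{k\in\mathbb Z}e^{-2\pi^2\tau^2k^2}e^{2\pi ik\,np}.$$
Together with (a), this proves (c). ∎
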